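\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cay}{\mathcal{G}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\WP}{\mathrm{WP}}

\begin{document}

\title{A group which is neither self-simulable nor extraterrestrial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is strongly self-simulable if every subshift defined on it by a recursively enumerable list of forbidden patterns is sofic. The known obstructions to this property are all instances of one geometric condition, extraterrestriality. Barbieri, Blot, Sablik and Salo asked whether some group is neither strongly self-simulable nor extraterrestrial. In this article we construct such a group, with decidable word problem. It is obtained by turning the forbidden patterns of a linear subshift of finite type into relators.
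\end{abstract}

\maketitle

\section*{Introduction}

A set of tilings can be described by finitely many local rules, possibly followed by a projection, or by an algorithm which lists forbidden patterns. Descriptions of the first kind give the sofic subshifts, and those of the second kind give the effective ones. On $\Z^d$ the second class is strictly larger, but the gap disappears when extra dimensions are available for computing~\cite{Hoc09,DRS10,AS13}.

On a finitely generated group with decidable word problem, the gap persists if the group is infinite amenable or has several ends~\cite{ABS17}. Barbieri, Sablik and Salo discovered that some groups need no extra dimension~\cite{BSS21}. On a direct product of two non-amenable groups, on Thompson's group $V$, or on $\mathrm{SL}_n(\Z)$ for $n\geq5$, every effective subshift is sofic. These groups are called \emph{self-simulable}, and it is natural to look for a characterization of them.

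A candidate comes from the work of Barbieri, Blot, Sablik and Salo~\cite{BBSS25}. They call a group \emph{extraterrestrial} if, roughly, its Cayley graph contains two large sets which are close to each other and which a much smaller set separates. They prove that this prevents self-simulation, and they note that it accounts for every example known to them. Blot and Salo have since shown that it is the only obstruction for graph products of infinite groups, leaving aside direct products with exactly one non-amenable factor~\cite{BS26}. Question~1.1 of~\cite{BBSS25} asks whether there is a group which is neither strongly self-simulable nor extraterrestrial. Our main result (Theorem~\ref{main}) says that there is one. It can be chosen with decidable word problem, or with any prescribed finitely generated group as a retract.

The argument has an analogue in the correspondence of Aubrun and Sablik between simulation of subshifts and computation with a semi-oracle~\cite{AS09}. We do not apply their theorem, but our proof resembles theirs on two points. First, a pattern which is forbidden in a simulated subshift is refuted by finitely many local facts. Second, when a query to the oracle is not forbidden, this is certified by a whole configuration, placed in a superposed layer. Each query gets its own certificate, and \emph{the certificates of different queries need not be compatible}. In parallel with the first point, we show that self-simulation already fails when many pairs of points are separated one pair at a time (Theorem~\ref{obstruction}). In parallel with the second, we obtain a group in which each pair is separated by its own configuration of a subshift, while no single configuration separates many pairs. The separating sets behave like the core of a M\"obius band, which has two sides locally and only one globally.

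Several ingredients are borrowed. Theorem~\ref{obstruction} refines the mirror shift argument of Jeandel, in the general form given in~\cite{BBSS25}, and it stores data along a paradoxical decomposition as in~\cite{BSS21}. The base of the construction is one of the groups of Gromov and Osajda which contain cubic graphs of large girth~\cite{Gro03,Osa20}. The subshift is a Tanner code~\cite{Tan81}, and these graphs play the role of its stopping sets~\cite{DPT02}. The twist is provided by the signings of Marcus, Spielman and Srivastava~\cite{MSS15}. Fourier analysis on groups built from linear subshifts is used for another purpose in~\cite{Aus13}, and cocycles with values in ultrapowers are classical in rigidity theory~\cite{Sha00}.

Section~\ref{defs} fixes the vocabulary. Section~\ref{tests} gives the new obstruction, and a criterion for not being extraterrestrial. Section~\ref{framework} builds the subshift of finite type which serves as an oracle. The last section turns it into a group and proves the main result.

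\section{Definitions}\label{defs}

\subsection{Tilings of a group}

Let $G$ be a group with a finite symmetric generating set $T$. Its Cayley graph joins $g$ to $gt$ for $t\in T$, and $B_R$ is the ball of radius $R$ around the identity. The \emph{word problem} $\WP(G)$ is the set of words of $T^*$ which represent the identity.

Given a finite alphabet $\A$, a \emph{subshift} is a closed subset of $\A^G$ which is invariant under left translations. It is \emph{of finite type} if it is defined by finitely many forbidden patterns, and \emph{sofic} if it is the image of a subshift of finite type under a continuous equivariant map. Every sofic subshift is the letter-to-letter image of a \emph{nearest neighbour} subshift, that is, one whose forbidden patterns are supported on edges of the Cayley graph.

A \emph{pattern coding} is a map from a finite subset of $T^*$ to $\A$. A subshift is \emph{effectively closed by patterns} if it is defined by forbidding a recursively enumerable set of pattern codings.

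\begin{definition}
The group $G$ is \emph{strongly self-simulable} if every subshift on $G$ which is effectively closed by patterns is sofic.
\end{definition}

This is equivalent to the original definition, which is stated for actions. For recursively presented groups it is also equivalent to self-simulability in the sense of~\cite{BSS21}. Both facts are explained in~\cite[Section~2.2]{BBSS25}.

For two languages, we write $\Lang\preceq\Lang'$ if there is a recursively enumerable set of pairs $(w,D)$, with $D$ a finite set of words, such that $w\in\Lang$ exactly when $D\subseteq\Lang'$ for one of these pairs. This is enumeration reducibility, the form in which we understand the semi-oracle order of~\cite{AS09}; see~\cite{JV19}.

\subsection{Geometrical point of view: UFOs}

\begin{definition}
Let $U,F,O$ be disjoint finite subsets of $G$ with $U\neq\emptyset$ and $|U|\geq m|F|$. Let $\mu:U\to O$ be a bijection which moves each point by at most $k$. These data form:
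\begin{itemize}
\item an \emph{$(m,k,r)$-UFO} if every path of length less than $r$ from a point of $U$ to a point of $O$ meets $F$;
\item a \emph{weak $(m,k,r)$-UFO} if, for each $u\in U$, every path of length less than $r$ from $u$ to $\mu(u)$ meets $F$.
\end{itemize}
The pair $(G,T)$ is \emph{extraterrestrial} (resp.\ \emph{weakly extraterrestrial}) if for every $m$ there is a $k$ such that an $(m,k,r)$-UFO (resp.\ a weak one) exists for every $r$.
\end{definition}

UFOs are those of~\cite{BBSS25}, where it is shown that being extraterrestrial is a quasi-isometry invariant. In particular it does not depend on $T$. Every UFO is a weak UFO.

\section{Obstructions to simulation}\label{tests}

\subsection{Weak UFOs prevent self-simulation}

\begin{theorem}\label{obstruction}
If $G$ is non-amenable and $(G,T)$ is weakly extraterrestrial, then $G$ is not strongly self-simulable.
\end{theorem}

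\begin{proof}
Since $G$ is non-amenable, there are a finite set $D\subseteq G$ and two injections $\theta_0,\theta_1:G\to G$ with disjoint images, such that $\theta_i(g)\in gD$ for all $g$~\cite[Section~4.9]{CC10}. The points $\theta_0^i\theta_1(g)$, for $(i,g)\in\N\times G$, are pairwise distinct. Let $d\geq1$ bound the lengths of the elements of $D$.

\smallskip\noindent\textbf{The subshift.}
A \emph{control} $c$ assigns to each $g\in G$ a triple $(d_0(g),d_1(g),t(g))$ in $D\times D\times(T\cup\{\sharp\})$. Starting from $g$, put $g_0=g\,d_1(g)$ and $g_{i+1}=g_i\,d_0(g_i)$. We say that $g$ \emph{points to} $w\in T^*$ if $t(g_0)\cdots t(g_{|w|})=w\sharp$. Let $\X$ be the set of pairs $(c,z)$, where $c$ is a control and $z\in\{0,1\}^G$, such that
\[
z_g=z_{gw}\quad\text{whenever $g$ points to $w$.}
\]
The ways of violating this condition can be listed as pattern codings, so $\X$ is effectively closed by patterns. When $|w|\leq k$, a violation at $g$ is visible in the ball of radius $k'=(k+1)d$ around $g$.

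Suppose that $\X$ is the letter-to-letter image of a nearest neighbour subshift $\Y\subseteq\B^G$. Choose $m$ with $2^m>|\B|$, and then $k$ such that weak $(m,k,r)$-UFOs exist for all $r$. By compactness there is an $R\geq k'$ with the following property:
\begin{quote}
$(*)$ every pattern on $B_R$ which respects the rules of $\Y$ on the edges inside $B_R$ agrees on $B_{k'}$ with a configuration of $\Y$.
\end{quote}
Fix a weak $(m,k,r)$-UFO $(U,F,O,\mu)$ with $r=|B_R|$.

\smallskip\noindent\textbf{Counting.}
For $u\in U$, choose a word $w_u$ of length at most $k$ with $uw_u=\mu(u)$. For $g\notin U$, let $w_g$ be the empty word. Take a control $c$ with $g\,d_i(g)=\theta_i(g)$ for all $g$, and with $w_g\sharp$ written on the points $\theta_0^i\theta_1(g)$, $0\leq i\leq|w_g|$. Then $(c,z)\in\X$ if and only if $z_u=z_{\mu(u)}$ for all $u\in U$.

For each $\xi\in\{0,1\}^U$ we can thus choose $y^\xi\in\Y$ whose image has control $c$ and carries the bit $\xi_u$ at $u$ and at $\mu(u)$, for all $u\in U$. As $2^{|U|}>|\B|^{|F|}$, there are $\xi\neq\xi'$ such that $y^\xi$ and $y^{\xi'}$ agree on $F$. Pick $u$ with $\xi_u\neq\xi'_u$.

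\smallskip\noindent\textbf{Exchange inside one ball.}
Let $C$ be the connected component of $u$ in the graph induced on $uB_R\setminus F$. A simple path in $C$ has length less than $r$, so $\mu(u)\notin C$. Define a pattern on $uB_R$ by using $y^\xi$ on $C$ and $y^{\xi'}$ elsewhere. An edge inside the ball either has both ends in $C\cup F$, where the pattern equals $y^\xi$, or has both ends outside $C$, where it equals $y^{\xi'}$. The rules of $\Y$ are therefore respected. The image of this pattern has control $c$, so $u$ points to $w_u$, and yet the bits at $u$ and $\mu(u)$ differ. This contradicts $(*)$.
\end{proof}

\subsection{A criterion which excludes UFOs}

Let $\rho$ be the right regular representation of $G$ on $\ell^2(G)$, given by $(\rho(g)f)(x)=f(xg)$. Fix a free ultrafilter on $\N$. Let $\Hil$ be the Hilbert space of bounded sequences $(f_n)$ in $\ell^2(G)$, with norm $\lim\|f_n\|$ along the ultrafilter, modulo the sequences of norm zero. The group acts coordinatewise on $\Hil$ by a unitary representation $\pi$.

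Let $G'\leq G$ be a non-amenable subgroup with a finite generating set $T'$. The restriction of $\rho$ to $G'$ is a multiple of the regular representation, so it has no almost invariant vectors~\cite[Appendix~G]{BHV08}. Passing to the limit, we get a constant $\kappa$ such that
\begin{equation}\label{gap}
\|h\|\leq\kappa\max_{t\in T'}\|\pi(t)h-h\|\qquad\text{for all }h\in\Hil .
\end{equation}
A \emph{cocycle} is a map $b:G\to\Hil$ with $b(gg')=b(g)+\pi(g)b(g')$. It is a \emph{coboundary} if there is an $h\in\Hil$ with $b(g)=\pi(g)h-h$ for all $g$. A bounded cocycle is a coboundary~\cite[Section~2.2]{BHV08}.

\begin{proposition}\label{criterion}
If $G$ is non-amenable and every cocycle $G\to\Hil$ is a coboundary, then $G$ is not extraterrestrial.
\end{proposition}

\begin{proof}
Let $\kappa$ be given by~\eqref{gap} for $G$ and $T$. Assume that, for some $m$ and $k$, there is an $(m,k,n)$-UFO $(U_n,F_n,O_n,\mu_n)$ for every $n>k$. We show that $m\leq8\kappa^2$. Note that $F_n\neq\emptyset$, because $n>k$.

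For $x\notin F_n$, let $d_n(x)\in\N\cup\{\infty\}$ be the distance from $x$ to $U_n$ in the Cayley graph with $F_n$ removed, and put $f_n(x)=\max(0,1-d_n(x)/n)$. Put $f_n=0$ on $F_n$. Then $f_n=1$ on $U_n$ and $f_n=0$ on $O_n$. Along an edge which does not touch $F_n$, the function $f_n$ varies by at most $1/n$.

For $t\in T$, let $\beta_n(t)(x)=f_n(xt)-f_n(x)$ if $x$ or $xt$ is in $F_n$, and $\beta_n(t)(x)=0$ otherwise. Extend $\beta_n$ to words by $\beta_n(ww')=\beta_n(w)+\rho(w)\beta_n(w')$. We have $\|\beta_n(t)\|^2\leq2|F_n|$. The support of $\beta_n(w)$ has at most $2|w||F_n|$ points, and
\begin{equation}\label{telescope}
\bigl|\beta_n(w)(x)-\bigl(f_n(xw)-f_n(x)\bigr)\bigr|\leq|w|/n\qquad\text{for all }x\in G .
\end{equation}
Let $b(w)\in\Hil$ be the class of the sequence $\beta_n(w)/\sqrt{|F_n|}$. If $w\in\WP(G)$, then~\eqref{telescope} gives $\|\beta_n(w)\|^2\leq2|w|^3|F_n|/n^2$, so $b(w)=0$. Hence $b$ defines a cocycle on $G$. By hypothesis it is the coboundary of some $h=(h_n)$, and $\|h\|\leq\sqrt2\,\kappa$ by~\eqref{gap}.

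For each word $w$, the error $\varepsilon_n(w)=\beta_n(w)/\sqrt{|F_n|}-(\rho(w)h_n-h_n)$ tends to zero in norm along the ultrafilter. For $u\in U_n$, write $\mu_n(u)=uw_u$ with $|w_u|\leq k$. By~\eqref{telescope},
\[
\frac{1-k/n}{\sqrt{|F_n|}}\leq\frac{|\beta_n(w_u)(u)|}{\sqrt{|F_n|}}\leq|h_n(\mu_n(u))|+|h_n(u)|+\sum_{|w|\leq k}|\varepsilon_n(w)(u)| .
\]
We take the $\ell^2$ norm over $u\in U_n$. Since $\mu_n$ is injective and $|U_n|\geq m|F_n|$, we get
\[
(1-k/n)\sqrt m\leq2\|h_n\|+\sum_{|w|\leq k}\|\varepsilon_n(w)\| .
\]
In the limit, $\sqrt m\leq2\sqrt2\,\kappa$.
\end{proof}

\section{A subshift of finite type as an oracle}\label{framework}

In this section we construct a group $\Gamma$, some finite subgraphs of its Cayley graph, and a linear subshift of finite type $\K_\Gamma$. Around each of their vertices, these subgraphs look like the support of a configuration (Proposition~\ref{local}). Nevertheless, the supports of true configurations satisfy a uniform isoperimetric inequality (Proposition~\ref{global}).

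\subsection{Labelled graphs}

Let $S$ be a finite alphabet with an involution $s\mapsto\bar s$ without fixed points. A \emph{labelling} of a graph gives a letter to each oriented edge, in such a way that reversing the edge applies the involution. Paths in labelled graphs are taken without backtracking.

\begin{proposition}\label{graphs}
There are such an alphabet $S$ with $|S|\geq6$, a map $\sigma:S\to\{\pm1\}$ with $\sigma(\bar s)=\sigma(s)$, and a computable sequence $(\Theta_n)_{n\geq1}$ of finite connected cubic graphs labelled by $S$, of girths $1000\leq g_1<g_2<\cdots$, with the following properties:
\begin{itemize}
\item[(L1)] the three edges leaving a vertex have distinct labels;
\item[(L2)] a path of $\Theta_n$ which has the same label as another path of $\bigsqcup_i\Theta_i$ has length less than $g_n/24$;
\item[(L3)] for every map $\psi$ from the vertices of $\Theta_n$ to $\{-1,0,1\}$,
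\[
\sum_{xy}\bigl(\psi(x)-\sigma(xy)\psi(y)\bigr)^2\geq\frac16\sum_x\psi(x)^2 ,
\]
where the first sum is over unoriented edges and $\sigma(xy)$ is the sign of the label.
\end{itemize}
\end{proposition}

\begin{proof}
A cubic graph of girth at least $g$ with the fewest vertices is connected and has diameter at most $g$~\cite{ES63}. An exhaustive search therefore produces connected cubic graphs $\Theta_n$ of diameter at most $g_n$, with $g_1\geq1000$ and $g_{n+1}\geq g_n+24$. Each has at most $3\cdot2^{g_n}$ vertices. The labels will have three coordinates, and the involution will act on the first one only.

\smallskip\noindent$\bullet$ \textbf{First coordinate.}
Osajda~\cite[Theorem~1]{Osa20} proves the following, for small $\lambda>0$. Consider a sequence of finite connected graphs of bounded degree, in which the ratio of diameter to girth is bounded and $1<\lfloor\lambda g_n\rfloor<\lfloor\lambda g_{n+1}\rfloor$. Then it has a labelling by a finite alphabet which satisfies (L1), and (L2) with $\lambda g_n$ in place of $g_n/24$. We take $\lambda=1/24$ and call the alphabet $S_0$. In particular, each $\Theta_n$ has a labelling by $S_0$ which satisfies (L1), and satisfies (L2) for pairs of paths inside $\Theta_n$. We find one by search.

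\smallskip\noindent$\bullet$ \textbf{Second coordinate.}
To handle pairs of paths in different graphs computably, we repeat the inductive step of~\cite{Osa20}. Put $p_i=\lceil g_i/24\rceil$. We colour the edges with $2^{32}$ colours so that, for $i<n$, no path of length $p_i$ in $\Theta_n$ has the same colour sequence as a path of $\Theta_i$.

Suppose that $\Theta_1,\dots,\Theta_{n-1}$ are coloured, and colour $\Theta_n$ uniformly at random. The graph $\Theta_i$ has at most $2^{26p_i}$ oriented paths of length $p_i$. So a given path $P$ of that length in $\Theta_n$ violates the condition with probability at most $2^{-6p_i}$. Give it the weight $\omega_P=2^{-5p_i}$. An edge lies on at most $4^p$ oriented paths of length $p$, and the $p_i$ are distinct, so the paths through an edge have total weight at most $1/2$. It follows that
\[
\omega_P\prod_{P'}(1-\omega_{P'})\geq2^{-5p_i}2^{-p_i},
\]
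where the product is over the weighted paths which share an edge with $P$. By the Lov\'asz local lemma a suitable colouring exists, and we find one by search.

\smallskip\noindent$\bullet$ \textbf{Third coordinate.}
By~\cite{MSS15}, the edges of a $d$-regular graph can be given signs so that all eigenvalues of the signed adjacency matrix are at most $2\sqrt{d-1}$. For $d=3$ this gives (L3), since $3-2\sqrt2>1/6$. We find a signing satisfying (L3) by search, and we let $\sigma$ be this coordinate.
\end{proof}

\subsection{A framework for the tilings}

Let $\Gamma$ be the group generated by $S$, with the relators $s\bar s$ and the labels of all closed paths of the graphs $\Theta_n$. Let $\Cay$ be its Cayley graph, in which the oriented edge $(x,s)$ goes from $x$ to $xs$ and has reverse $(xs,\bar s)$. In this section $B_R$ is the ball of $\Cay$. A \emph{copy} is a label-preserving map from some $\Theta_n$ to $\Cay$. It is determined by the image of one vertex. We identify a copy $\Theta$ with its image and write $g(\Theta)$ for its girth.

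Conditions (L1) and (L2) form the graphical small cancellation condition $C'(1/24)$. We use two standard consequences.
\begin{itemize}
\item[(S1)] Every copy is an isometric embedding~\cite{Oll06,GS18}.
\item[(S2)] Every simple cycle of $\Cay$ bounds a van Kampen diagram whose faces are labelled by simple cycles of the graphs $\Theta_n$. Moreover, either the diagram has a single face, or it has two distinct faces $\Pi$ each of which meets the boundary in a single arc, of length more than $\frac78|\partial\Pi|$.
\end{itemize}
For (S2), take a diagram in which every interior arc is a piece, that is, a path as in (L2)~\cite[Theorem~1.23]{Gru15}. Greendlinger's lemma~\cite[Section~V.4]{LS77} provides two faces whose boundaries consist of one exterior arc and at most three pieces.

By (S2), a non-empty reduced word $w$ which is trivial in $\Gamma$ contains more than half of the label of a cycle of some $\Theta_n$. Only the graphs with $g_n<2|w|$ can be involved, so Dehn's algorithm decides $\WP(\Gamma)$.

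\smallskip
For each vertex $x\neq1$, choose an edge leading to a vertex closer to $1$, called the \emph{parent} of $x$. These edges form a spanning tree, and the tree path from $x$ to $1$ is a geodesic. For a copy $\Theta$, let $\delta_\Theta(x)$ be the length of the longest initial segment of this path whose edges are in $\Theta$. We say that $x$ is \emph{deep} in $\Theta$ if $\delta_\Theta(x)\geq g(\Theta)/8$.

\begin{lemma}\label{tree}
\begin{enumerate}
\item A vertex is deep in at most one copy.
\item Every edge $xy$ outside the tree belongs to a copy $\Theta$ such that $\delta_\Theta(x)\geq g(\Theta)/4$ and $\delta_\Theta(y)\geq g(\Theta)/4$.
\item Every vertex has at least two children.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x$ is deep in $\Theta$ and $\Theta'$, with $g(\Theta)\leq g(\Theta')$. The two copies share a path of length at least $g(\Theta)/8$. By (L2), its two preimages are the same path of the same $\Theta_n$, so the copies coincide.

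(2) Let $z$ be the first common vertex of the tree paths from $x$ and $y$ to $1$. The edge $xy$ and the two geodesics to $z$ form a simple cycle, to which we apply (S2). A geodesic contained in the boundary of a face $\Pi$ has length at most $|\partial\Pi|/2$.

If there are several faces, each of the two arcs given by (S2) is too long to be a geodesic. So it contains the edge $xy$ or has $z$ in its interior. These arcs have disjoint interiors, so one of them contains $xy$ and does not have $z$ in its interior. If there is a single face, we take its whole boundary.

In both cases we have a face $\Pi$, and a path in $\partial\Pi$ of length more than $\frac78|\partial\Pi|$ which consists of $xy$ and of initial segments of the two tree paths. Each segment has length at most $|\partial\Pi|/2$, so each has length more than $\frac38|\partial\Pi|-1$. The image of $\partial\Pi$ lies in a copy $\Theta$ with $g(\Theta)\leq|\partial\Pi|$, and $\frac38g(\Theta)-1\geq g(\Theta)/4$.

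(3) By (1) and (2), the edges at a vertex which are outside the tree lie in a single copy, so there are at most three of them. At most one more edge leads to the parent, and $|S|\geq6$.
\end{proof}

\subsection{A linear subshift}

Let $q\geq|S|$ be an odd prime and let $\kk$ be the field with $q^2$ elements. Let $\eta:\kk^*\to\{\pm1\}$ be its quadratic character. It is trivial on $\mathbb F_q^*$, because $q-1$ divides $(q^2-1)/2$. Choose pairwise distinct elements $\alpha_s\in\mathbb F_q$, and elements $\tau_s\in\kk^*$ with $\tau_{\bar s}=\tau_s^{-1}$ and $\eta(\tau_s)=\sigma(s)$.

\begin{definition}
The subshift $\K_\Gamma\subseteq(\kk^S)^\Gamma$ consists of the maps $\chi:\Gamma\times S\to\kk$ which satisfy, for all $x\in\Gamma$:
\begin{itemize}
\item condition \textbf{Vertex}: $\sum_s\chi(x,s)=0$ and $\sum_s\alpha_s\chi(x,s)=0$;
\item condition \textbf{Edge}: $\chi(xs,\bar s)=\tau_s\chi(x,s)$ for all $s\in S$.
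\end{itemize}
The \emph{support} of $\chi$ is the subgraph of $\Cay$ formed by the edges on which $\chi\neq0$ and by their ends.
\end{definition}

The vectors $(1,\alpha_s)$ are pairwise independent. This gives three properties of \textbf{Vertex}.
\begin{it%
emize}
\item[(V1)] Values prescribed on all letters but two can be completed to a solution.
\item[(V2)] A non-zero solution has at least three non-zero entries.
\item[(V3)] The solutions supported on three letters $a,b,c$ are the multiples of $(\alpha_b-\alpha_c,\alpha_c-\alpha_a,\alpha_a-\alpha_b)$. If such a solution is non-zero, its three entries are non-zero and have the same quadratic character.
\end{itemize}

An \emph{$R$-pattern} gives values to both orientations of all edges which meet $B_R$, so that \textbf{Edge} holds on these edges and \textbf{Vertex} holds on $B_R$.

\begin{lemma}\label{extension}
Every $R$-pattern extends to a configuration of $\K_\Gamma$.
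\end{lemma}

\begin{proof}
Treat the vertices outside $B_R$ one at a time, in order of non-decreasing distance to $1$. When $x$ is reached, the edges to its children have no value yet. Select two of them, which is possible by Lemma~\ref{tree}(3). Give the value $0$ to the other edges at $x$ which have no value. Complete by (V1), and define the values on the reverse edges by \textbf{Edge}.
\end{proof}

\begin{proposition}\label{local}
Let $\Theta$ be a copy with $g(\Theta)>2R+2$, and let $x$ be a vertex of $\Theta$. There is a configuration $\chi^x\in\K_\Gamma$ which is non-zero on the three edges of $\Theta$ at $x$, and such that $\chi^x(y,\cdot)=0$ for every $y\in xB_R$ which is not a vertex of $\Theta$.
\end{proposition}

\begin{proof}
After a translation we may assume that $x=1$. By (S1) and the bound on the girth, the edges of $\Theta$ which meet $B_R$ form a tree. Start from a non-zero solution (V3) at $x$, and propagate it along this tree by \textbf{Edge} and (V3). Give the value $0$ to all other edges which meet $B_R$. This is an $R$-pattern, and Lemma~\ref{extension} applies.
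\end{proof}

The signs prevent these configurations from being glued along $\Theta$, even approximately.

\begin{proposition}\label{global}
Let $\chi\in\K_\Gamma$ and let $W$ be a finite set of vertices of its support. Let $\partial W$ be the set of edges of the support with exactly one end in $W$. Then $|W|\leq31\,|\partial W|$.
\end{proposition}

\begin{proof}
\textbf{Step 1: cutting $W$ along the copies.}
For each copy $\Theta$, the interval $[g(\Theta)/8,g(\Theta)/4]$ contains at least $100$ integers. Choose one of them, $j_\Theta$, which minimizes the size of
\[
I_\Theta=\{x\in W:\delta_\Theta(x)=j_\Theta\},\qquad\text{and put}\qquad Z_\Theta=\{x\in W:\delta_\Theta(x)\geq j_\Theta\}.
\]
Each $I_\Theta$ contains at most one hundredth of the vertices of $W$ which are deep in $\Theta$. By Lemma~\ref{tree}(1), the sets $Z_\Theta$ are pairwise disjoint and $\sum_\Theta|I_\Theta|\leq|W|/100$. Let $W_0$ be the set of vertices of $W$ which lie in no $Z_\Theta$.

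Call an edge of the support \emph{inner} if, for some $\Theta$, it is an edge of $\Theta$ with both ends in $Z_\Theta$. Consider an edge of the support which has both ends in $W$ and is not inner. By Lemma~\ref{tree}(2) it is a tree edge, joining some $x\in W$ to its parent $y$. If $x$ were in $Z_\Theta\setminus I_\Theta$, the edge would lie in $\Theta$ and we would have $\delta_\Theta(y)=\delta_\Theta(x)-1\geq j_\Theta$, so the edge would be inner. Hence $x$ is in $W_0$ or in some $I_\Theta$. There are thus at most $|W_0|+|W|/100$ such edges.

\smallskip\noindent\textbf{Step 2: most vertices follow a copy.}
For $x\in W$, let $a(x)$ be the number of edges of the support at $x$ which are not inner. Step 1 gives
\[
\sum_{x\in W}a(x)\leq2|W_0|+|W|/50+|\partial W| .
\]
Say that $x$ is \emph{good} if $a(x)=0$, and \emph{bad} otherwise. By (V2), $a(x)\geq3$ on $W_0$. So the number $N$ of bad vertices satisfies
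\begin{equation}\label{bad}
N\leq\sum_{x\in W}a(x)-2|W_0|\leq|W|/50+|\partial W| .
\end{equation}
A good vertex $x$ lies in some $Z_\Theta$. The support has at least three edges at $x$, and all of them are inner. They are therefore exactly the three edges of $\Theta$ at $x$, and their other ends are in $Z_\Theta$.

\smallskip\noindent\textbf{Step 3: using the signs.}
Fix a copy $\Theta$. If $x\in Z_\Theta$ is good, let $\psi(x)$ be the quadratic character of the three non-zero values $\chi(x,s)$, which is well defined by (V3). Put $\psi=0$ on the other vertices of $\Theta$.

If an edge $xy$ of $\Theta$ joins two good vertices of $Z_\Theta$, then \textbf{Edge} gives $\psi(y)=\sigma(xy)\psi(x)$. So each non-zero term on the left of (L3) comes from an edge between a good and a bad vertex of $Z_\Theta$, and is equal to $1$. A bad vertex is on three edges of $\Theta$. By (L3), the set $Z_\Theta$ contains at most $18$ times as many good vertices as bad ones.

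Summing over the copies, we obtain $|W|\leq19N$. With~\eqref{bad} this gives $\frac{31}{50}|W|\leq19|\partial W|$, and the result follows.
\end{proof}

\section{Study of the associated group}\label{group}

\subsection{From forbidden patterns to relators}

Let $H$ be a finitely generated group, possibly trivial, and let $\Phi$ be the free group of rank two. Put
\[
\Lambda=\Gamma\times\Phi\times\Phi\times H ,
\]
generated by $S$ together with finite symmetric generating sets of the other factors. Let $\K$ be the set of maps $\chi:\Lambda\times S\to\kk$ which satisfy \textbf{Vertex} and \textbf{Edge} at every $x\in\Lambda$. This is the \emph{superposition} of $\K_\Gamma$ in the sense of~\cite{AS09}: the cosets of $\Gamma$ carry independent configurations of $\K_\Gamma$.

Let $L$ be the $\kk$-vector space with generators $e(x,s)$, for $(x,s)\in\Lambda\times S$, and relations
\[
\sum_se(x,s)=0,\qquad\sum_s\alpha_se(x,s)=0,\qquad e(xs,\bar s)=\tau_se(x,s).
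\]
The linear forms on $L$ are exactly the configurations of $\K$. Thus $\K$ acts as a semi-oracle for $L$: a vector is zero when finitely many of the local rules say so, and otherwise some configuration certifies that it is not.

The group $\Lambda$ acts on $L$ by $y\cdot e(x,s)=e(yx,s)$. We define
\[
G_H=L\rtimes\Lambda,\qquad(l,x)(l',x')=(l+x\cdot l',xx').
\]
Let $A_x$ be the finite subspace spanned by the vectors $e(x,s)$, $s\in S$, and let $A=A_1$. The generators of $\Lambda$ and the non-zero elements of $A$ form a finite symmetric generating set $T$ of $G_H$. An edge of the Cayley graph at $(l,x)$ either moves the \emph{position} $x$ by a generator of $\Lambda$, or adds to $l$ an element of $A_x$. The group $G_H$ contains $\Phi$, so it is non-amenable, and it retracts onto $H$.

\begin{proposition}\label{wp}
One has $\WP(G_H)\preceq\WP(H)\preceq\WP(G_H)$. If $\WP(H)$ is decidable, then so is $\WP(G_H)$.
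\end{proposition}

\begin{proof}
The second reduction holds because $H$ is a finitely generated subgroup of $G_H$.

Let $L_\Gamma$ be the space defined like $L$, with $\Gamma$ in place of $\Lambda$. Consider a combination of vectors $e(x,s)$ with $x\in B_R$. It is zero in $L_\Gamma$ if and only if every configuration of $\K_\Gamma$ annihilates it. By Lemma~\ref{extension}, this holds if and only if every $R$-pattern annihilates it. As $\WP(\Gamma)$ is decidable, this can be tested.

Put $\Delta=\Phi\times\Phi\times H$. The space $L$ is a direct sum of copies of $L_\Gamma$ indexed by $\Delta$. From a word over $T$ we compute an expression
\[
\Bigl(\sum_ic_i\,e\bigl((x_i,y_i),s_i\bigr),\ (x,y)\Bigr),
\]
with $c_i\in\kk$, where $x_i,x\in\Gamma$ and $y_i,y\in\Delta$ are given by words. It is trivial if and only if $x=1$, $y=1$, and the indices can be partitioned so that, in each class, the $y_i$ are equal and $\sum c_ie(x_i,s_i)=0$ in $L_\Gamma$. We can therefore compute finitely many finite sets of words such that the given word is trivial exactly when one of these sets is contained in $\WP(H)$. Both remaining claims follow.
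\end{proof}

\subsection{Separation theorem}

\begin{theorem}\label{main}
For every finitely generated group $H$, the group $G_H$ is neither strongly self-simulable nor extraterrestrial. In particular, there is a finitely generated group with decidable word problem which is not extraterrestrial and carries a non-sofic effective subshift.
\end{theorem}

The second statement follows from the first by taking $H$ trivial and using Proposition~\ref{wp}. We write $G=G_H$.

\subsubsection{The group is not strongly self-simulable}

By Theorem~\ref{obstruction}, it suffices to construct weak UFOs. Given $m\geq1$, put $k=3m+1$. Given $r$, put $R=r+m$. Choose a copy $\Theta$ with $g(\Theta)>2R+2$, and regard its vertex set $V$ as a subset of $\Gamma\leq\Lambda$. Let $M$ be the finite subspace of $L$ spanned by the $A_y$, for $y\in\Lambda$ within distance $R$ of $V$. Let $t$ be a free generator of one of the factors $\Phi$. Define
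\begin{align*}
F&=\{(l,x):l\in M,\ x\in V\},\\
U&=\{(l,xt^i):l\in M,\ x\in V,\ 1\leq i\leq m\},\\
O&=\{(l,xt^{m+i}):l\in M,\ x\in V,\ 1\leq i\leq m\}.
\end{align*}
These sets are disjoint and $|U|=m|F|$. For each $x\in V$, choose an edge $(x,s_x)$ of $\Theta$, and put
\[
\mu(l,xt^i)=\bigl(l+e(x,s_x),\ xt^{m+i}\bigr).
\]
This is a bijection from $U$ to $O$. It moves each point by at most $i+1+(m+i)\leq k$.

Suppose that a path of length less than $r$ joins $u=(l,xt^i)$ to $\mu(u)$ and avoids $F$. All its positions are within distance $R$ of $x$, so its first coordinate stays in $M$. Since it avoids $F$, none of its positions is in $V$. Consequently $e(x,s_x)$ is a sum of elements of spaces $A_y$, with $y\notin V$ within distance $R$ of $x$.

We now call the oracle. Take $\chi^x$ from Proposition~\ref{local}, and extend it by zero on the other cosets of $\Gamma$. This linear form on $L$ vanishes on all those spaces $A_y$, and does not vanish on $e(x,s_x)$. This is a contradiction. Hence $(U,F,O,\mu)$ is a weak $(m,k,r)$-UFO.

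\subsubsection{The group is not extraterrestrial}

By Proposition~\ref{criterion}, it suffices to prove that every cocycle $b:G\to\Hil$ is a coboundary. For a finite subspace $E$ of $L$, let
\[
Q_E=1-\frac1{|E|}\sum_{a\in E}a ,
\]
an element of the group algebra of $G$. In a unitary representation, it is the orthogonal projection whose kernel is the space of $E$-invariant vectors. For $s\in S$, let $E_s\subseteq A$ be the line spanned by $e(1,s)$.

\smallskip\noindent\textbf{Step 1: an inequality in the regular representation.}
Let $\chi\in\K$ and let $\varphi:\Lambda\to\mathbb C$ be finitely supported. In the next formula, sums are over the vertices $x$ and the unoriented edges $xy$ of the support of $\chi$. We apply Proposition~\ref{global} to the level sets of $|\varphi|^2$ in each coset of $\Gamma$, and then the Cauchy--Schwarz inequality:
\[
\sum_x|\varphi(x)|^2\leq31\sum_{xy}\bigl||\varphi(x)|^2-|\varphi(y)|^2\bigr|
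\leq31\Bigl(\sum_{xy}|\varphi(x)-\varphi(y)|^2\Bigr)^{1/2}\Bigl(2|S|\sum_x|\varphi(x)|^2\Bigr)^{1/2}.
\]
With $C=2\cdot31^2|S|$, and by density, we obtain for all $\varphi\in\ell^2(\Lambda)$
\begin{equation}\label{cheeger}
\sum_{x:\ \chi(x,\cdot)\neq0}|\varphi(x)|^2\leq C\sum_{(x,s):\ \chi(x,s)\neq0}|\varphi(x)-\varphi(xs)|^2 .
\end{equation}

Fix a non-trivial additive character $\zeta$ of $\kk$. The map $\chi\mapsto\zeta\circ\chi$ identifies $\K$ with the Pontryagin dual of $L$. The Fourier transform
\[
\hat f(\chi,x)=\sum_{l\in L}f(l,x)\,\overline{\zeta(\chi(l))}
\]
identifies $\ell^2(G)$ with $L^2(\K\times\Lambda)$, where $\K$ has its Haar probability measure. Under this identification, $\rho(s)$ sends $\hat f(\chi,x)$ to $\hat f(\chi,xs)$. For $a\in L$, the operator $\rho(a)$ is multiplication by $\zeta(\chi(x\cdot a))$. Hence $\rho(Q_A)$ is multiplication by the indicator of $\chi(x,\cdot)\neq0$, and $\rho(Q_{E_s})$ is multiplication by the indicator of $\chi(x,s)\neq0$.

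Integrating~\eqref{cheeger} over $\K$ gives $\|\rho(Q_A)f\|^2\leq C\sum_s\|\rho(Q_{E_s})(f-\rho(s)f)\|^2$ for all $f\in\ell^2(G)$. This passes to the limit along the ultrafilter:
\begin{equation}\label{key}
\|\pi(Q_A)v\|^2\leq C\sum_{s\in S}\bigl\|\pi(Q_{E_s})(v-\pi(s)v)\bigr\|^2\qquad\text{for all }v\in\Hil .
\end{equation}

\smallskip\noindent\textbf{Step 2: the cocycle on $\Lambda$.}
The subgroups $\Lambda_1=\Gamma\times\Phi$ and $\Lambda_2=\Phi\times H$ commute and are non-amenable. For $x\in\Lambda_1$ and $y\in\Lambda_2$, the identity $b(xy)=b(yx)$ reads
\[
\pi(y)b(x)-b(x)=\pi(x)b(y)-b(y).
\]
Let $y$ range over a finite generating set of $\Lambda_2$. Then~\eqref{gap} gives $\|b(x)\|\leq2\kappa\max_y\|b(y)\|$. So $b$ is bounded on $\Lambda_1$. By symmetry it is bounded on $\Lambda_2$, and hence on $\Lambda$. After subtracting a coboundary of $G$, we may assume that $b$ vanishes on $\Lambda$.

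\smallskip\noindent\textbf{Step 3: the cocycle on $A$.}
Put $v=-|A|^{-1}\sum_{a\in A}b(a)$. The cocycle identity gives $b(a)=\pi(a)v-v$ for $a\in A$. Averaging this over $A$ gives $\pi(Q_A)v=v$.

Let $s\in S$ and $a\in E_s$. The conjugate $a'=s^{-1}as$ is a multiple of $e(s^{-1},s)=\tau_s^{-1}e(1,\bar s)$, so it belongs to $A$. Since $b$ vanishes on $\Lambda$,
\[
\pi(a)v-v=b(sa's^{-1})=\pi(s)\bigl(\pi(a')v-v\bigr)=\pi(a)\pi(s)v-\pi(s)v .
\]
Thus $v-\pi(s)v$ is invariant under $E_s$, and the right-hand side of~\eqref{key} is zero. We conclude that $v=0$. The cocycle $b$ now vanishes on $A$ and on $\Lambda$, which generate $G$, so $b=0$.

\smallskip
This finishes the proof of Theorem~\ref{main}.\hfill$\blacksquare$

\medskip\noindent\textbf{An application of Theorem~\ref{main}.}
The failure of the converse to the obstruction of~\cite{BBSS25} does not depend on the complexity of the word problem. By Proposition~\ref{wp}, it occurs in every class of the order $\preceq$ which contains the word problem of a finitely generated group. Moreover, there are continuum many finitely generated groups $H$ up to isomorphism, and a countable group contains only countably many of them. So there are continuum many pairwise non-isomorphic groups which are neither strongly self-simulable nor extraterrestrial.

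\section*{Conclusion}

We have shown that extraterrestriality does not characterize the failure of self-simulation, even among groups with decidable word problem. A set can be too small to carry the information required by an effective subshift without having two well-defined sides. The example rests on a subshift of finite type which certifies every local query about a finite graph, and whose configurations all stay far from that graph. We leave the following questions open:
\begin{itemize}
\item Is a group which is not weakly extraterrestrial always strongly self-simulable?
\item Is there a finitely presented group which is neither self-simulable nor extraterrestrial? Our construction uses infinitely many relators, both in $\Gamma$ and to make $L$ commutative.
\end{itemize}

\end{document}
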